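\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,titlesec,hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{1em}{}
\renewcommand{\thesubsubsection}{(\thesubsection.\arabic{subsubsection})}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\IA}{\mathbb{A}}\newcommand{\IC}{\mathbb{C}}\newcommand{\ID}{\mathbb{D}}
\newcommand{\IG}{\mathbb{G}}\newcommand{\IP}{\mathbb{P}}\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}\newcommand{\IZ}{\mathbb{Z}}
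\newcommand{\sO}{\mathcal{O}}\newcommand{\sX}{\mathcal{X}}\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}\newcommand{\shS}{\mathscr{S}}\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\rH}{\mathrm{H}}
\newcommand{\Pic}{\mathrm{Pic}}\newcommand{\NS}{\mathrm{NS}}\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lie}{\mathrm{Lie}\,}\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Spin}{\mathrm{Spin}}\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cris}{\mathrm{cris}}\newcommand{\trdeg}{\mathrm{trdeg}}

\title{\large\textbf{On the Unirationality of Supersingular Irreducible Symplectic Varieties of Arbitrary Deformation Type}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu and Li conjectured that supersingular irreducible symplectic varieties are unirational. We prove this in large characteristic, away from the largest Artin invariant, for every deformation type with $b_2\ge7$ which satisfies the SYZ conjecture. For reductions of varieties carrying two Lagrangian fibrations that contract no common curve, we need no assumption on the deformation type. The proofs do not use K3 surfaces, abelian surfaces or moduli spaces of sheaves.
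\end{abstract}

\tableofcontents

\section{Introduction}

A smooth projective complex variety is \textit{irreducible symplectic} if it is simply connected and its holomorphic $2$-forms are the multiples of one symplectic form. Such a variety is never uniruled, but its reductions modulo $p$ can be unirational. A unirational reduction is \textit{supersingular}, by which we mean that its Picard number equals $b_2$. Artin, Rudakov, Shafarevich and Shioda conjectured the converse for K3 surfaces, and Fu and Li \cite{FL} extended the conjecture to all irreducible symplectic varieties.

Zou \cite{Zou} recently proved the conjecture for K3 surfaces of Artin invariant at most nine. In higher dimensions, it has been approached through moduli spaces of sheaves. Fu and Li reduce it, for many moduli spaces on K3 surfaces, to the conjecture for the surface. Fu, Li and Zou \cite{FLZ} prove it for O'Grady's sixfolds attached to abelian surfaces. See \cite{FHL} for recent work on the related supersingular Tate conjecture for the known deformation types. For a general deformation type there is no surface to work with. Our goal is to give a proof which uses only the Torelli theorem and Lagrangian fibrations.

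\begin{defn}\label{def}
\begin{enumerate}[label=\upshape{(\alph*)}]
\item An arithmetic family is a smooth projective morphism $\sX\to S$, with $S$ of finite type over $\IZ$, whose complex fibers are irreducible symplectic.
\item A deformation type $\fD$ of dimension $2n$ satisfies SYZ if, on every projective member, every nonzero nef class which is isotropic for the Beauville--Bogomolov form $q$ is proportional to the pullback of $\sO(1)$ under a Lagrangian fibration onto $\IP^n$.
\end{enumerate}
\end{defn}

Condition (b) is expected to hold always, and it holds for all known deformation types (see \S5). Let $X$ be a supersingular geometric fiber of an arithmetic family, of large characteristic $p$. The form $q$ makes $\rH^2_\cris(X/W)$ a K3 crystal (see \ref{qformula}). By Ogus \cite[\S3]{Ogus}, its Tate module is an orthogonal sum
\[ \rH^2_\cris(X/W)^{F=p}=T_1\oplus T_0(p), \]
where $T_0,T_1$ are self-dual $\IZ_p$-lattices and $T_0$ has rank $2\sigma>0$. The number $\sigma$ is the \textit{Artin invariant}. We call it \textbf{submaximal} if $T_1$ is isotropic. This is automatic if $2\sigma\le b_2-3$. For a given deformation type and a given $p$, it can fail only for the largest value of $\sigma$ (see \ref{top}). Our main result is:

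\begin{thm}\label{main}
Let $\sX\to S$ be an arithmetic family whose complex fibers have $b_2\ge7$ and belong to deformation types satisfying SYZ. There exists $p_0$ such that every supersingular geometric fiber of characteristic $p>p_0$ with submaximal Artin invariant is unirational.
\end{thm}

We deduce it from the following result, in which neither the deformation type nor $b_2$ is restricted.

\begin{thm}\label{two}
Let $\sX\to S$ be an arithmetic family. Suppose that every complex fiber has two Lagrangian fibrations onto $\IP^n$ which contract no common curve. There exists $p_0$ such that every supersingular geometric fiber of characteristic $p>p_0$ is unirational.
\end{thm}

For a fixed variety over a number field, a few divisor classes are enough to remove the condition on the Artin invariant.

\begin{thm}\label{nf}
Let $X$ be an irreducible symplectic variety over a number field, with $b_2\ge7$, whose deformation type satisfies SYZ. If its geometric Picard number is at least $3$, then all but finitely many of its supersingular reductions are geometrically unirational.
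\end{thm}

These results do not give the whole conjecture. We prove nothing when $T_1$ is anisotropic, which is the analogue of Artin invariant ten for K3 surfaces, and our bounds $p_0$ are not explicit.

\paragraph{Sketch of Main Ideas} We begin with Thm~\ref{two}. Let $f,h$ be the two fibrations on a supersingular fiber $X$. The flat cohomology $\rH^2(X,\mu_p)$ contains a copy of $\IG_a$. Twisting $f$ by these classes gives a nontrivial deformation $\sY\to\IA^1$ of $X$. Since the twists are $p$-torsion, $\sY$ dominates $X$. Since they depend additively on the parameter, the perfection of $\sY$ carries a birational $\IG_a$-action. Next, supersingularity provides translations of infinite order along both $f$ and $h$, and the local Torelli theorem extends powers of them to $\sY$. We conjugate the $\IG_a$-action by the group they generate. A common invariant of all the conjugates would destabilize the tangent bundle or trivialize the deformation to first order. So there is none, and the orbits give a unirational parametrization of $\sY$.

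In Thm~\ref{main}, $X$ need not have a Lagrangian fibration of degree bounded independently of $p$, so we look for a better birational model. We fix a hyperbolic lattice $N$ of rank $2$. Siegel's formula lets us embed $N$ into the lattice of algebraic classes of $X$ so that $N^\perp$ has no short vectors. We lift $X$ together with $N$. By the complex Torelli theorem, the lift is birational to a member of a fixed family with two fibrations. The Kuga--Satake construction shows that this member has good reduction inside that family, and the birational map specializes.

Several ingredients have earlier sources. For K3 surfaces the twisted families are due to Artin \cite{Artin}. They were studied in connection with unirationality by Liedtke \cite{Liedtke} and by Bragg and Lieblich \cite{BL}, and they enter Zou's proof together with rational multisections. Their complex counterparts are the Shafarevich--Tate twists of \cite{AR}. Lemma~\ref{orbits} is a birational version of the orbit construction in \cite{AFKKZ}. Sublattices without short negative vectors were used to control the ample cone by Amerik and Verbitsky \cite{AV3}. Period morphisms for reductions of symplectic varieties come from Charles \cite{Charles}. The method of lifting along them, applying the complex Torelli theorem and specializing back is used by Yang \cite{Yang} for $\mathrm{K3}^{[n]}$-type varieties.

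\paragraph{Organization of Paper} \S2 treats Lagrangian fibrations in characteristic $p$, their twists and their automorphisms. \S3 collects what we need about spinor Shimura varieties, lattices and complex birational models. Theorems~\ref{two} and~\ref{main} are proved in \S4.1 and \S4.2. \S5 contains Theorem~\ref{nf} and examples.

\paragraph{Notations and Conventions}
\begin{itemize}
\item The field $k$ is algebraically closed of characteristic $p>2$, $W=W(k)$, $K_0=W[1/p]$, and $\ell$ is a prime different from $p$ unless we range over all primes. The letter $K$ denotes a finite extension of $K_0$, which we enlarge without comment.
\item Unirationality is unchanged by an extension of algebraically closed fields. When lifting, we may therefore assume that $k$ is countable, so that $\bar K_0\cong\IC$.
\item For a morphism $f:X\to\IP^n$, we also write $f$ for the class of $f^*\sO(1)$. For a lattice $L$ we put $L_\ell=L\otimes\IZ_\ell$. Stability means slope stability.
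\end{itemize}

\section{General Properties of Lagrangian Fibrations}

\subsection{Excellent Fibrations} We isolate the properties of a complex Lagrangian fibration which we need modulo $p$.

\begin{definition}\label{excellent}
Let $X/k$ be a smooth connected projective variety of dimension $2n$, and let $f:X\to B=\IP^n$ be flat. Let $\eta$ be the generic point of $B$. We call $f$ an \textit{excellent fibration} if the following hold.
\begin{enumerate}[label=\upshape{(\alph*)}]
\item We have $b_1=0$ and $\sum_{i+j=r}h^{i,j}=b_r$ for all $r$. The space $\rH^0(\Omega^2_X)$ is spanned by a nowhere degenerate form.
\item There are a quadratic form $q$ on $\rH^2(X,\IQ_\ell(1))$ and a constant $c$ with $\alpha^{2n}=c\,q(\alpha)^n$.
\item We have $R^if_*\sO_X\cong\Omega^i_B$ for all $i$. The fiber $X_\eta$ is a torsor of order prime to $p$ under an abelian variety $A$.
\item The space $G=\Pic^0_{X/B}$ is a smooth open subgroup of $\Pic_{X/B}$. Some integer prime to $p$ kills $\Pic^\tau(X_b)/\Pic^0(X_b)$ for every geometric point $b$.
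\item The group $G$ acts on $X$ over $B$, and it acts on $X_\eta$ through an isogeny $G_\eta\to A$. The induced action of $G$ on $\Pic^0_{X/B}$ is trivial, and the induced map $\rH^1(B,\Lie G)\to\rH^1(X,T_X)$ is injective.
\item The kernel of $\rH^2(X,\IQ_\ell)\to\rH^0(B,R^2f_*\IQ_\ell)$ has dimension at least $2$.
\end{enumerate}
\end{definition}

By (c), the sheaves $R^if_*\sO_X$ commute with base change, so $\Pic_{X/B}$ is an algebraic space by Artin's theorem. The Leray spectral sequence gives $\rH^1(\sO_X)=\rH^3(\sO_X)=0$ and $\dim\rH^2(\sO_X)=1$. By (a), $\rH^0(T_X)\cong\rH^0(\Omega^1_X)=0$. In particular $\Pic(X)=\NS(X)$ has no $p$-torsion.

\begin{proposition}\label{spread}
Let $\sX\to S$ be a polarized arithmetic family with $S$ integral and flat over $\IZ$. Let $f:\sX\to\IP^n_S$ be a morphism which is a Lagrangian fibration on the generic fiber. Over a dense open subset of $S$, every geometric fiber of $f$ in positive characteristic is an excellent fibration, and the tangent bundle of the fiber is stable.
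\end{proposition}

\begin{proof}
Embed the function field of $S$ into $\IC$, and let $f:X\to B$ be the resulting fibration. We first check the conditions for it. Condition (b) is the Fujiki relation. The bundle $T_X$ is stable because $X$ has Ricci-flat metrics with irreducible holonomy. By Matsushita \cite{Mat1,Mat2}, all components of fibers are Lagrangian, so $f$ is flat, and $R^if_*\sO_X\cong\Omega^i_B$. The groups $\Pic^0(X_b)$ are smooth of constant dimension over a reduced base. Hence they form a smooth open subgroup $G$ \cite[VI$_\mathrm{B}$, 4.4]{SGA3}.

For (e), attach to a local $1$-form on $B$ its Hamiltonian vector field, and contract the latter with the polarization. This is a nonzero map $\Omega^1_B\to R^1f_*\sO_X\cong\Omega^1_B$, hence an isomorphism. It identifies $T^*B$ with $\Lie G$. The group $T^*B$ acts holomorphically on $X$ by Hamiltonian flows, and $\exp:T^*B\to G$ is a surjective local isomorphism. Over a point $b$ with smooth fiber, $\exp$ is the composite of $T_b^*B\to A_b$ with the polarization $A_b\to G_b$. Let $m$ be the degree of this polarization. If $s$ is a local section of $\ker(\exp)$, then $ms$ acts trivially on the smooth fibers, and hence everywhere. As $\ker(\exp)$ is \'etale over $B$, we get an action of $G$ by letting $\exp(v)$ act as the flow of $mv$. It is holomorphic, and algebraic over a dense open subset of $B$. Since $G\times_BX$ is smooth, it is algebraic. It is trivial on the locally free sheaf $R^1f_*\sO_X$, because it is so generically, and therefore it is trivial on $G$. Under $T_X\cong\Omega^1_X$, the map on $\rH^1$ becomes $mf^*:\rH^1(\Omega^1_B)\to\rH^1(\Omega^1_X)$, which is injective.

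For (f), note that the symplectic form vanishes on a resolution of each component of each fiber. By strictness for the weight filtration, its class vanishes in $\rH^2(X_b,\IC)$. So does the conjugate class.

Now we spread out. The space $\Pic^\tau_{\sX/\IP^n_S}$ is of finite type after shrinking $S$ \cite[XIII, 4.7]{SGA6}, so the groups in (d) have bounded order. The order of $X_\eta$ divides its degree. We invert these integers. The action of $G$, the identities it satisfies, smoothness along the identity section, and the coherent cohomology groups all spread out after a generically finite base change. The dimension in (f) is a constructible function by proper base change. Finally, stability is an open condition \cite{Maruyama,Langer}.
\end{proof}

\subsection{Translations} For the rest of \S2, $f:X\to B$ is an excellent fibration and $X$ is supersingular.

\begin{lemma}\label{translation}
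There exists $g_f\in\Aut(X)$ such that every $D\in\NS(X)_\IQ$ fixed by a nonzero power of $g_f$ satisfies $q(D,f)=0$.
\end{lemma}

\begin{proof}
Since $\NS(X)$ spans $\rH^2(X,\IQ_\ell(1))$, \ref{excellent}(f) shows that the classes of degree zero on all curves in fibers form a subspace of $\NS(X)_\IQ$ of dimension at least $2$. Choose a line bundle $L$ in this subspace which is not proportional to $f$. By \ref{excellent}(d), a power of $L$ defines a section $s\in G(B)$. If $s_\eta$ were torsion, a power of $L$ would be given by a vertical divisor which is numerically trivial on the fibers. By Zariski's lemma it would be the pullback of a $\IQ$-divisor, contrary to our choice. So $s$ acts by an automorphism $g_f$ which translates $X_\eta$ by a point $a\in A(\eta)$ of infinite order.

Let $\xi$ be ample. Write $D=r\xi+D'$ with $r\in\IQ$ and $f^n\xi^{n-1}D'=0$. Polarizing \ref{excellent}(b), and using $f^{2n}=0$ and $f^n\xi^n\ne0$, we get
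\[ q(f)=0,\qquad q(f,\xi)\ne0,\qquad q(f,D')=0, \]
and also $f^n\xi^{n-2}D'^2=0$ if $n\ge2$. By the Hodge index theorem, $D'$ is numerically trivial on $X_\eta$. If $q(D,f)\ne0$, then $r\ne0$, so $D$ or $-D$ is ample on $X_\eta$. Its class in $\Pic(X_\eta)_\IQ$ is then not fixed by any nonzero multiple of $a$.
\end{proof}

\subsection{Twisting}

\begin{proposition}\label{twist}
There is a proper morphism of algebraic spaces $\sY\to B\times\IA^1$, where $\IA^1=\Spec k[t]$, which is \'etale locally on the base isomorphic to $X\times\IA^1$, whose fiber over $t=0$ is $X$, and which has the following properties.
\begin{enumerate}[label=\upshape{(\alph*)}]
\item The Kodaira--Spencer class of $\sY\to\IA^1$ at $t=0$ is nonzero.
\item The $p$th power of every line bundle on $X$ extends to $\sY$.
\item There is a dominant rational map $\sY\dashrightarrow X$.
\item Let $\eta'$ be the perfection of $\eta$. There is an action of $\IG_a$ on the $\eta'$-variety $\sY\times_B\eta'$ under which $t$ is not invariant.
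\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: An additive family of gerbes.} The formal Brauer group $\Phi$ of $X$ is a smooth formal group of dimension one. As $\rH^2_\cris(X/W)$ has slope $1$, $\Phi$ has infinite height \cite{AM}, so it is killed by $p$. By Bragg and Olsson \cite{BO}, the fppf sheaf $\mathcal H$ associated with $T\mapsto\rH^2(X_T,\mu_p)$ is an affine group scheme of finite type over $k$. Since $\Pic_{X/k}[p]=0$, a point of $X$ gives a splitting
\[ \rH^2(X_T,\mu_p)=\rH^2(T,\mu_p)\oplus\mathcal H(T). \]
The Kummer sequence and the vanishing of $\rH^1(\sO_X)$ identify the completion of $\mathcal H$ with $\Phi[p]=\Phi$. Thus $\mathcal H^0$ is smooth, connected, one-dimensional and killed by $p$, so $\mathcal H^0\cong\IG_a$. The universal class $u\in\rH^2(X\times\IG_a,\mu_p)$ is additive: its pullback under addition is $\mathrm{pr}_1^*u+\mathrm{pr}_2^*u$. We represent $u$ by a gerbe, trivialized over $t=0$.

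\textbf{Step 2: A $G$-torsor.} The relative Picard functor of $u$-twisted line bundles is an algebraic space locally of finite type over $B\times\IG_a$. Indeed, it is open and closed in the relative Picard space of a Brauer--Severi scheme for $u$. The $p$th power of a twisted line bundle $M$ is untwisted. Let $Q$ be the open subspace on which $M^p$ lies in $G$. By \ref{excellent}(d), $Q$ is a pseudo-torsor under $G$. We claim that it is a torsor.

Put $R_m=k[t]/(t^m)$ and $U_m=1+t\sO_{X\otimes R_m}$. There are exact sequences
\[ 0\to\sO_X\to U_{m+1}\to U_m\to0. \]
Since $G$ is smooth, $R^1f_*U_{m+1}\to R^1f_*U_m$ is surjective. Hence the sequence
\[ 0\to\Omega^2_B\to R^2f_*U_{m+1}\to R^2f_*U_m \]
is exact, and by induction $\rH^0(B,R^2f_*U_m)=0$. The Brauer class of $u$ over $R_m$ lies in $\rH^2(X,U_m)$, so it vanishes \'etale locally on $B$. Therefore $Q\otimes R_m$ is a $G$-torsor over $B\otimes R_m$ for every $m$. By the local criterion of flatness, $Q$ is smooth over $B\times\IG_a$ along $t=0$. As $B$ is proper, $Q$ is a torsor over $B\times C$ for some open neighborhood $C$ of $0$. The addition map $C\times C\to\IG_a$ is faithfully flat and $u$ is additive, so the claim follows.

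Let $\sY$ be the twist of $X\times\IG_a$ by $Q$. The map $M\mapsto M^p$ trivializes the $p$th power of the torsor $Q$.

\textbf{Step 3: Proof of (a), (b) and (c).} The Kodaira--Spencer class is the image of the class of $Q\otimes R_2$ in $\rH^1(B,\Lie G)$. If the latter vanished, the Brauer class of $u$ over $R_2$ would come from $\rH^2(B\otimes R_2,\IG_m)=0$. But this Brauer class is a nonzero tangent vector of $\Phi$. So (a) follows from \ref{excellent}(e).

Let $L\in\Pic(X)$. The map $\varphi_L:G\to G$ given by $g\mapsto g^*L\otimes L^{-1}$ is a homomorphism, because $G$ acts trivially on $\Pic^0_{X/B}$. The twist by $Q$ of the coset $L^p\cdot G\subset\Pic_{X/B}$ is the pushout of $Q$ along $\pm p\varphi_L$, so it is trivial. We obtain a section of $\Pic_{\sY/B\times\IA^1}$ which equals $L^p$ at $t=0$. Since $\rH^2(B\times\IA^1,\IG_m)=0$, the section comes from a line bundle. After tensoring with a line bundle from $B$, it restricts to $L^p$. This gives (b).

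Over $\eta\times\IA^1$, $\sY$ is an $A$-torsor whose class is the sum of $[X_\eta]$ and a class killed by $p$. Choose $e>0$ divisible by $p$ and congruent to $1$ modulo the order of $X_\eta$. Multiplication by $e$ maps this torsor onto $X_\eta\times\IA^1$. This gives (c).

\textbf{Step 4: Proof of (d).} We work over $\eta'$. Let $Q_p\subset Q$ be the locus where $M^p$ is trivial. It is a torsor over $\IG_a$ under the finite group scheme $G[p]$, it induces $Q$, and it has a base point over $t=0$. Additivity of $u$ gives a morphism $Q_p\times Q_p\to Q_p$ over the addition of $\IG_a$ which is $G[p]$-equivariant in each variable. We normalize it to preserve base points.

Let $Z$ be the reduced connected component of $Q_p$ through the base point. It is geometrically reduced and geometrically connected. Two pointed morphisms from such a scheme to $Q_p$ coincide if they have the same projection to $\IG_a$, because they differ by a pointed morphism to $G[p]$. It follows that $Z$ is a commutative group. Likewise $Z$ acts on $Q_p$, since the failure of the action axioms is measured by pointed morphisms from $\IG_a$ and $Z\times Z\times\IG_a$ to $G[p]$. The homomorphism $Z\to\IG_a$ is finite and surjective and the ground field is perfect, so $Z\cong\IG_a$. The action of $Z$ commutes with $G[p]$, so it passes to $Q$ and to $\sY\times_B\eta'$. It covers a nontrivial action on the $t$-line.
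\end{proof}

\subsection{Deforming Automorphisms} By \ref{twist}(b), $\sY$ is a smooth projective scheme over a neighborhood of $t=0$. Let $Y$ be its fiber over $\kappa=\overline{k(t)}$. Again by \ref{twist}(b), specialization identifies $\NS(Y)_\IQ$ with $\NS(X)_\IQ$, and the Galois group of $k(t)$ acts trivially on this space.

\subsubsection{}\label{KS} By semicontinuity and \ref{excellent}(a), the Hodge numbers of the fibers are constant near $t=0$. Hence the Hodge cohomology sheaves are locally free there, and the symplectic form extends. It follows that $\rH^0(T_Y)=0$, and that the Kodaira--Spencer class in $\rH^1(T_Y)$ is nonzero.

\begin{proposition}\label{deform}
Every $g\in\Aut(X)$ has a positive power whose action on $\NS(X)_\IQ=\NS(Y)_\IQ$ is induced by an automorphism of the $k(t)$-variety $\sY_{k(t)}$.
\end{proposition}

\begin{proof}
The crystalline cohomology of $\sY_{k[\![t]\!]}$ over $W[\![t]\!]$ is a perfect complex which commutes with base change. By \ref{excellent}(a), a minimal representative has rank $b_r$ in degree $r$. These are also the Betti numbers of the generic fiber, so the differentials vanish. Thus the second cohomology $\bH$ is free and commutes with base change.

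Let $\bH'\subset\bH$ be spanned by the Chern classes of the extensions of the bundles $L^p$. Let $\xi$ be a relative polarization. The pairing $\xi^{2n-2}\alpha\beta$ on $\bH$ takes values in $W[\![t]\!]$. Its discriminant on $\bH'$ is a nonzero integer by the Hodge index theorem, and $\bH'$ has full rank. Hence $p^a\bH\subset\bH'$ for some $a$. We replace $g$ by a power which acts trivially on $\Pic(X)/p^{a+1}$.

Put $X_m=\sY\otimes R_m$, and suppose that $g$ extends to an automorphism $g_m$ of $X_m$ over $R_m$. Let $D_m$ be the completed divided power envelope of $W[\![t]\!]\to R_m$. It has no $p$-torsion, and $g_m$ acts on $\rH^2_\cris(X_m/D_m)=\bH\otimes D_m$. A line bundle on $X$ has at most one extension to $X_m$, so $(g_m^*-1)\bH'\subset p^{a+1}\bH'$. Therefore $g_m^*\equiv1$ modulo $p$. In particular $g_m$ acts trivially on $\rH^2_\cris(X_m/R_{m+1})$, where $(t^m)$ has the trivial divided powers.

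Every lifting of $X_m$ to $R_{m+1}$ defines a line $\mathrm{Fil}^2$ in this module. If two liftings differ by $\theta\in\rH^1(T_X)$, their lines differ by the contraction of $\theta$ with the symplectic form (\cite{OgusGT}; see also \cite{LZ}). So the line determines the lifting. The inclusion $X_m\to X_{m+1}$ and its composite with $g_m$ define the same line. Hence $g_m$ extends to $X_{m+1}$.

By Grothendieck's existence theorem, $g$ extends to $\sY_{k[\![t]\!]}$. The automorphism scheme of $\sY_{k(t)}$ is \'etale, so we obtain an element of $\Aut(Y)$, still denoted $g$, defined over a separable extension of $k(t)$. The kernel $\Delta$ of the action of $\Aut(Y)$ on $\NS(Y)_\IQ$ is a finite normal subgroup. Replace $g$ by a power which centralizes $\Delta$. Every Galois conjugate of $g$ lies in $g\Delta$, so $g^{|\Delta|}$ is defined over $k(t)$.
\end{proof}

\subsection{Birational Actions of the Additive Group} Let $Z$ be a variety over $k$ and let $F$ be the perfect closure of $k(Z)$. By a \textit{flow} on $Z$ we mean an action of $\IG_a$ on a variety over a perfect field between $k$ and $F$, together with an identification of the perfect closure of its function field with $F$. The invariants of a flow form a subfield which is algebraically closed in $F$, because $\IG_a$ is connected.

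\begin{lemma}\label{orbits}
If a collection of flows on $Z$ has no common invariant outside $k$, then $Z$ is unirational.
\end{lemma}

\begin{proof}
We may assume that $Z$ is projective. Let $\Omega$ be a large algebraically closed field and let $x:F\to\Omega$ be a $k$-embedding, viewed as a generic point of $Z$. If $i$ is one of the flows and $\tau\in\Omega$ is transcendental over $x(F)$, then $\tau\cdot_ix$ is again a generic point. For a word $w=i_1\cdots i_r$, choose $\tau_1,\dots,\tau_r$ algebraically independent over $x(F)$, and let $O_w(x)\subset Z_\Omega$ be the locus over $x(F)$ of the point
\[ \tau_r\cdot_{i_r}(\cdots(\tau_1\cdot_{i_1}x)). \]
This point has coordinates in the perfect closure of $x(F)(\tau_1,\dots,\tau_r)$. So $O_w(x)$ is irreducible and unirational. Setting $\tau_r,\dots,\tau_1$ equal to zero in turn shows that $x\in O_w(x)$.

The dimension of $O_w(x)$ does not depend on $x$. Choose $w$ for which it is maximal. For every $i$ we have $O_w(\tau\cdot_ix)\subset O_{iw}(x)$, and equality holds by maximality. Thus $O_w(\tau\cdot_ix)$ does not depend on $\tau$. The ratios of the Chow coordinates of $O_w(x)$ are elements of $F$, and we have just shown that they are invariant under every flow. Hence $O_w(x)$ is defined over $k$. It contains a generic point of $Z$, so it equals $Z_\Omega$.
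\end{proof}

\section{Shimura Varieties and Birational Models}

\subsection{Special Endomorphisms}

\subsubsection{}\label{facts} Let $P$ be a lattice of signature $(2,r)$ with $r\ge3$ and $p\nmid\det P$. Let $\shS(P)$ be the integral canonical model of the associated spinor Shimura variety, at a neat level which is hyperspecial at $p$ \cite{Kisin,MP}. It carries the Kuga--Satake abelian scheme, whose first cohomology is modeled on the Clifford algebra $\Cl(P)$. The lattice $P$ acts on $\Cl(P)$ by left multiplication. A point $x\in\shS(P)(k)$ has realizations $P_{\ell,x}$ and $P_{\cris,x}$. The endomorphisms of the abelian variety at $x$ whose realizations lie in these are called \textit{special}. They form a negative definite lattice $V(x)$, and an element of $V(x)_\IQ$ lies in $V(x)$ when all its realizations are integral. We use three facts.
\begin{enumerate}[label=\upshape{(\alph*)}]
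\item If $P_{\cris,x}$ is isoclinic, then $V(x)_\ell=P_{\ell,x}$ and $V(x)_p=P_{\cris,x}^{F=1}$ (\cite{HP}, \cite[\S3.2]{Yang}).
\item Every element of $V(x)$ lifts along some $\sO_K$-point through $x$ \cite[Prop.~5.21, 7.18]{MP}.
\item A $K$-point whose abelian variety has good reduction extends to an $\sO_K$-point. If $x$ is its reduction, then $P_{\cris,x}=\ID(P_p)$. Here $\ID$ is the tensor functor which attaches a crystal over $k$ to a lattice in a crystalline Galois representation, by means of its Breuil--Kisin module \cite{Kisin}.
\end{enumerate}
We fix an isomorphism $\bar K_0\cong\IC$, so that $K$-points have periods.

\begin{lemma}\label{sub}
Let $y\in\shS(P)(K)$, and let $P_\IQ=T\oplus P'$ be an orthogonal decomposition in which $P'$ consists of Hodge classes at $y$. Let $A_T$ be the Kuga--Satake variety of the Hodge structure $T$. Then $A_T$ has potentially good reduction if and only if $y$ extends to an $\sO_K$-point. In that case the reduction $x$ of $y$ satisfies
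\[ V(x)_\IQ=V_T\oplus P', \]
compatibly with all realizations. Here $V_T$ is the $\IQ$-space of special endomorphisms of the reduction of $A_T$.
\end{lemma}

\begin{proof}
The algebra $\Cl(P_\IQ)$ is a free left $\Cl(T)$-module. So the abelian variety at $y$ is isogenous to a power of $A_T$, with $T$ acting diagonally. This gives the first assertion, by \ref{facts}(c). It also shows that $V_T$ consists of the elements of $V(x)_\IQ$ whose realizations lie in those of $T$, that is, of the elements orthogonal to $P'$. Finally, $P'$ acts by special endomorphisms already over $K$.
\end{proof}

\begin{lemma}\label{lifttwo}
Assume $r\ge4$. If $v_1,v_2\in V(x)$ and $p\nmid q(v_1)$, then $v_1$ and $v_2$ lift along a common $\sO_K$-point through $x$.
\end{lemma}

\begin{proof}
Lift $v_1$ by \ref{facts}(b). The lift comes from the Shimura variety of $v_1^\perp$, a lattice which is again self-dual at $p$. The morphism of Shimura varieties extends to the canonical models. By \ref{sub}, $x$ is the image of a point $x'\in\shS(v_1^\perp)(k)$. By \ref{sub} and \ref{facts}(c), $q(v_1)v_2-q(v_1,v_2)v_1$ lies in $V(x')$. Apply \ref{facts}(b) to this element. Then $v_1$ and $q(v_1)v_2$ lift, and so does $v_2$, because $q(v_1)$ is prime to $p$.
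\end{proof}

\subsection{Period Morphisms}

\subsubsection{}\label{qformula} On a complex irreducible symplectic variety with polarization $\xi$, the Fujiki relation gives
\[ \frac{q(\alpha)}{q(\xi)}=(2n-1)\frac{\xi^{2n-2}\alpha^2}{\xi^{2n}}-(2n-2)\Big(\frac{\xi^{2n-1}\alpha}{\xi^{2n}}\Big)^2. \]
For a reduction in large characteristic, we use this formula to define $q$ on $\rH^2_\cris(X/W)(1)$. The comparison isomorphisms respect it.

\begin{definition}\label{period}
Let $\fD$ be a deformation type and let $(X,\xi)$ be a polarized variety over $k$. A \textit{period chart of type $\fD$} for $(X,\xi)$ consists of a polarized smooth projective family over a $W$-scheme $M$, a point $x\in M(k)$ with fiber $(X,\xi)$, an \'etale morphism $\rho:M\to\shS(P)_W$, and an isomorphism $\bar K_0\cong\IC$, such that the following hold.
\begin{enumerate}[label=\upshape{(\alph*)}]
\item The complex fibers belong to $\fD$, their primitive lattice is $P$, and $\rho_\IC$ is the period map. Moreover $p\nmid q(\xi)$.
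\item The crystal $\rH^2_\cris(X/W)(1)$ is isometric to $W\xi\oplus P_{\cris,\rho(x)}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{charts}
Let $\sX\to S$ be a polarized arithmetic family. There are finitely many deformation types, each containing a complex fiber, such that every geometric fiber of sufficiently large characteristic has a period chart of one of these types.
\end{lemma}

\begin{proof}
By noetherian induction, we may assume that $S$ is integral and flat over $\IZ$, and it suffices to treat a dense open subset. Embed the function field into $\IC$. The resulting fiber belongs to a locally complete polarized family over a connected base. After an \'etale base change, this family has an \'etale period map to a spinor Shimura variety. The family and the period map are defined over a number field $E\subset\IC$. The identification of primitive cohomology with the realization of $P$ is absolute Hodge, so at each point it is equivariant for an open subgroup of the Galois group (\cite{Andre}; see also \cite[\S3]{Charles} and \cite[\S3.3]{Yang}).

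Spread out the family and the \'etale period map over a localization of $\sO_E$. After shrinking $S$, every geometric fiber of $\sX$ is a fiber of this family. For large $p$, such a fiber determines a map $\sO_E\to W$, and we choose $\bar K_0\cong\IC$ over $E$. This gives \ref{period}(a). For large $p$ the crystalline cohomology is torsion-free. So $\rH^2_\cris(X/W)$ is obtained by applying $\ID$ to the $p$-adic cohomology of a lift \cite[Thm~14.6(iii)]{BMS}. Now \ref{facts}(c) gives \ref{period}(b).
\end{proof}

\subsection{Complex Models with Two Fibrations} Fix a deformation type $\fD$ satisfying SYZ, with lattice $\Lambda$ of rank $b\ge7$. We use the following results. On a connected component of the marked moduli space the period map is surjective, and points with the same period are bimeromorphic. The monodromy group has finite index in $\mathrm O(\Lambda)$. For these see \cite{Verbitsky,Markman}. Moreover, there is a constant $c_0$ with the following property \cite{AV1,AV2}. Let $Z\in\fD$ be marked, and let $C$ be a connected subset of its positive cone which meets no hyperplane $\delta^\perp$ with $\delta\in\NS(Z)$ and $-c_0\le q(\delta)<0$. Then $C$ consists of K\"ahler classes on some marked manifold in the same component with the same period.

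\subsubsection{}\label{N} We choose once and for all a primitive sublattice $N\subset\Lambda$ as follows. By Meyer's theorem, $\Lambda$ has a primitive isotropic vector $f$. Let $\ell_0>c_0$ be an odd prime not dividing $\det\Lambda$. Choose $y\in\Lambda$ with $q(f,y)\ne0$ such that $f$ and $y$ span a totally isotropic plane modulo $\ell_0$. Let $N$ be the saturation of $\IZ f+\IZ y$. Then $N_\IQ$ is a hyperbolic plane, and $q$ is divisible by $\ell_0$ on $N$. Let $h\in N$ be the primitive isotropic vector with $q(f,h)>0$. Put $c_1=c_0(\det N)^2$. We call a vector $\delta$ \textit{short} if $-c_1\le q(\delta)<0$.

\begin{lemma}\label{walls}
Let $Z\in\fD$ be marked, and let $N\subset\NS(Z)$ be a primitive embedding with $f+h$ in the positive cone. Suppose that $N^\perp\subset\NS(Z)$ has no short vector. Then there is a marked manifold $Z'$, in the same component and with the same period, on which $f+h$ is ample and $f,h$ define Lagrangian fibrations onto $\IP^n$.
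\end{lemma}

\begin{proof}
Suppose that $\delta\in\NS(Z)$ satisfies $-c_0\le q(\delta)<0$ and is orthogonal to a positive vector of $N_\IR$. Write $\delta=\delta'+\delta''$ with $\delta'\in N_\IQ$ and $\delta''\perp N$. Then $q(\delta')\le0$, so $-c_0\le q(\delta'')\le0$. The vector $(\det N)\delta''$ is integral and cannot be short, so it is zero. Then $\delta\in N$, which is impossible since $\ell_0>c_0$. Hence the positive cone of $N_\IR$ is ample on some $Z'$ as in the statement. The classes $f$ and $h$ are nef on $Z'$, and we apply SYZ.
\end{proof}

\subsubsection{}\label{good} Fix a component of the marked moduli space. Up to monodromy, there are finitely many primitive embeddings $N\to\Lambda$. For each of them we make the following construction. Let $\mathsf D$ be the component of the period domain of $N^\perp$ on which $f+h$ lies in the positive cone. Let $\Gamma\backslash\mathsf D$ be a corresponding component of $\shS(N^\perp)_\IC$. The points with a short special endomorphism form a divisor; let $U$ be its complement. Let $\Gamma'\subset\Gamma$ be the subgroup of finite index whose elements extend, by the identity on $N$, to monodromy operators. It defines a finite \'etale cover $U'\to U$. A point of $U'$ determines a birational class of varieties in $\fD$.

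By \ref{walls}, every point of $U'$ is the period of a variety on which $f+h$ is ample. The deformations of this variety which preserve $N$ form an algebraic family. After an \'etale base change and shrinking, it has an \'etale period map to $U'$, which is algebraic by Borel's theorem. By the proof of \ref{walls}, $f$ and $h$ define Lagrangian fibrations on every fiber. Finitely many such families cover $U'$. We obtain
\[ \sZ\longrightarrow U''\longrightarrow U'\longrightarrow U, \]
where $U''\to U'$ is \'etale and surjective, and $\sZ\to U''$ satisfies the hypothesis of Thm~\ref{two}. As in \ref{charts}, all this can be defined over a number field.

We spread the diagram out over a localization of its ring of integers, keeping the same notation. We may assume that $U$ is the complement, in a component of the integral model, of the closure of the removed divisor. We may also assume that $U'\to U$ remains finite \'etale, that $U''\to U'$ remains \'etale and surjective, and that $\sZ\to U''$ is an arithmetic family.

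\subsection{Embeddings without Short Vectors}

\begin{proposition}\label{lattice}
The following holds for all sufficiently large $p$. Let $L$ be a lattice of signature $(1,b-1)$ with $L_\ell\cong\Lambda_\ell$ for all $\ell\ne p$. Suppose that $L_p=T_1\oplus T_0(p)$ with $T_0,T_1$ self-dual, $T_0\ne0$ and $T_1$ isotropic. Let $\xi\in L$ satisfy $p\nmid q(\xi)$. Then there is a primitive embedding $N\to L$ such that $p\nmid q(\xi,f)$ and $N^\perp$ has no short vector.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of primes dividing $2\det\Lambda\det N$. Assume that $p\notin\Sigma$ and $p>c_1$. For $\ell\ne p$ we have the primitive embedding $N_\ell\subset\Lambda_\ell\cong L_\ell$. The isotropic vectors span $T_1/pT_1$, so $T_1$ has an isotropic vector whose pairing with $\xi$ is a unit. Since $N_p$ is a hyperbolic plane, there is an embedding $N_p\to L_p$ with $p\nmid q(\xi,f)$.

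By Meyer's theorem there is also an embedding $N_\IQ\to L_\IQ$. It is integral and primitive at almost all primes. At the remaining primes, and at those in $\Sigma\cup\{p\}$, Witt's theorem carries it to the local embedding above by an isometry. The complement has rank at least $3$, so we can take this isometry to come from the spin group. Strong approximation for $\Spin(L_\IQ)$ now gives a primitive embedding $N\to L$ with $p\nmid q(\xi,f)$ which is isomorphic to the given one at each $\ell\in\Sigma$.

Its complement $J$ is negative definite of rank $r=b-2\ge5$. The lattice $J_\ell$ is independent of $p$ for $\ell\in\Sigma$, and self-dual for $\ell\notin\Sigma\cup\{p\}$. Also $p\mid\det J$. By Siegel's formula \cite{Siegel}, the weighted average over the genus of $J$ of the number of vectors with $q=-m$ is
\[ c(r)\,m^{r/2-1}\,|\det J|^{-1/2}\prod_\ell\beta_\ell(m), \]
where the $\beta_\ell(m)$ are the local densities. As $r\ge4$, the average over the spinor genus is the same \cite{Kneser}. Let $1\le m\le c_1$. We have $\beta_p(m)\le2$ because $p\nmid 2m$. For the other $\ell\notin\Sigma$ not dividing $m$, we have $\beta_\ell(m)=1+O(\ell^{-2})$. The remaining factors take finitely many values. So the average number of short vectors is $O(p^{-1/2})$.

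For large $p$ we therefore find $g\in\Spin(J\otimes\IA_f)$ such that $gJ$ has no short vector. By weak approximation we may assume that $g$ is close to $1$ at the primes in $\Sigma\cup\{p\}$. Then $N$ is primitive in $gL$, with complement $gJ$. By strong approximation there is $\gamma\in\Spin(L_\IQ)$, close to $1$ at $p$, with $\gamma gL=L$. The embedding $\gamma|_N$ has the required properties.
\end{proof}

\section{Proofs of Theorems}

\subsection{Varieties with Two Fibrations}

\begin{proposition}\label{unirational}
Let $X/k$ be supersingular, with excellent fibrations $f$ and $h$ for the same form $q$. Suppose that $f+h$ is ample and that $T_X$ is stable with respect to it. Then $X$ is unirational.
\end{proposition}

\begin{proof}
Let $\sY$ be the twist of $f:X\to B$ given by \ref{twist}, and let $Y/\kappa$ be its geometric generic fiber. By \ref{deform}, powers of the automorphisms $g_f$ and $g_h$ of \ref{translation} give automorphisms of $\sY_{k(t)}$. Let $\Gamma$ be the group they generate. A $\Gamma$-invariant class $D\in\NS(Y)_\IQ$ satisfies $q(D,f+h)=0$. By \ref{excellent}(b), it has degree zero with respect to $f+h$. Since stability is open, $\Omega^1_Y$ is stable of degree zero. Therefore:
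\begin{equation}\label{irred}
\text{the only $\Gamma$-invariant saturated subsheaves of $\Omega^1_Y$ are $0$ and $\Omega^1_Y$.}
\end{equation}

By \ref{twist}(d) we have a flow on $\sY$. Let $I_1\subset k(\sY)$ be its field of invariants, and let $I=\bigcap_{\gamma\in\Gamma}\gamma I_1$. Both fields are algebraically closed in $k(\sY)$. We have $k(B)\subset I_1$ and $t\notin I_1$. We claim that $I=k$. Suppose not.

Let $I'$ be the algebraic closure of $\kappa I$ in $\kappa(Y)$. Since $t$ is transcendental over $I$, we have $\trdeg_\kappa I'=\trdeg_kI>0$. If $I'$ were contained in $\kappa(Y)^p$ it would be perfect, which is impossible for a finitely generated transcendental extension. So the differentials of $I'$ define a nonzero $\Gamma$-invariant saturated subsheaf of $\Omega^1_Y$, of rank at most $\trdeg_kI$. By (\ref{irred}), $\trdeg_kI=2n$. As $\trdeg_kI_1\le2n$, it follows that $I=I_1$. In particular $k(B)\subset I$.

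Now consider the $\Gamma$-equivariant exact sequence
\begin{equation}\label{ext}
0\to\sO_Y\,dt\to\Omega^1_{\sY/k}|_Y\to\Omega^1_Y\to0.
\end{equation}
The differentials of $I$ define a $\Gamma$-invariant saturated subsheaf $\mathcal N$ of the middle term. It has rank at most $2n$, and it has degree zero because $c_1(\mathcal N)$ is invariant. Its image in $\Omega^1_Y$ is nonzero, since $k(B)\subset I$ and $Y\to B_\kappa$ is generically smooth. By (\ref{irred}), the image has rank $2n$. So $\mathcal N\to\Omega^1_Y$ is an injection of reflexive sheaves of the same rank and degree, and hence an isomorphism. This splits (\ref{ext}), whose class is the Kodaira--Spencer class. We have contradicted \ref{KS}.

Thus $I=k$, and the $\Gamma$-conjugates of our flow have no common invariant outside $k$. By \ref{orbits}, $\sY$ is unirational. By \ref{twist}(c), so is $X$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{two}.} By noetherian induction, we may assume that $S$ is integral and flat over $\IZ$, and it suffices to treat a dense open subset. After a generically finite base change and shrinking, the two fibrations on the geometric generic fiber extend to morphisms $f,h:\sX\to\IP^n_S$ such that $(f,h)$ is finite. Then $f+h$ is relatively ample. Apply \ref{spread} and \ref{unirational}. \qed

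\subsection{Submaximal Artin Invariant} We need a variant of a theorem of Matsusaka and Mumford \cite{MM}.

\begin{lemma}\label{MM}
Let $\sX_1,\sX_2$ be smooth projective $\sO_K$-schemes whose generic fibers are geometrically connected, are birational, and have trivial canonical bundle. Then their special fibers are birational.
\end{lemma}

\begin{proof}
The relative canonical bundles are trivial. Let $\omega_1,\omega_2$ be generators. On the common function field we have $\omega_2=c\,\omega_1$ with $c\in K^\times$. The map $\sX_1\dashrightarrow\sX_2$ is defined at the generic point of the special fiber, so $c\in\sO_K$. By symmetry $c$ is a unit. Hence the map is \'etale at that point. Being birational, it is a local isomorphism there.
\end{proof}

\begin{proposition}\label{model}
Let $\fD$ be a deformation type with $b\ge7$ which satisfies SYZ. There exists $p_0$, depending only on $\fD$, with the following property. If $p>p_0$, and $(X,\xi)$ is supersingular, has submaximal Artin invariant and has a period chart of type $\fD$, then $X$ is unirational.
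\end{proposition}

\begin{proof}
We take $p_0$ so large that \ref{lattice} holds, that the finitely many diagrams of \ref{good} are spread out at $p$, and that Thm~\ref{two} applies to their families $\sZ\to U''$.

\textbf{Step 1: The lattice.} Put $V=V(\rho(x))$. Let $L\subset\IQ\xi\oplus V_\IQ$ consist of the elements whose realizations lie in $\rH^2(X,\IZ_\ell(1))$ for all $\ell\ne p$ and in $W\xi\oplus P_{\cris,\rho(x)}$. By \ref{period}(b) and \ref{facts}(a), $L$ has signature $(1,b-1)$, we have $L_\ell\cong\Lambda_\ell$ for $\ell\ne p$, and $L_p$ is isometric to the Tate module of $X$. Choose an embedding $N\subset L$ as in \ref{lattice}. After changing its sign we may assume that $q(f+h,\xi)>0$.

\textbf{Step 2: The lift.} The vectors
\[ v_1=q(\xi)f-q(\xi,f)\xi,\qquad v_2=q(\xi)h-q(\xi,h)\xi \]
lie in $V$, and $q(v_1)=-q(\xi)q(\xi,f)^2$ is prime to $p$. By \ref{lifttwo} and the \'etaleness of $\rho$, there is a lift $X_{\sO_K}$ of $X$ in the chart on whose complex fiber $X_\IC$ both $v_1$ and $v_2$ are Hodge classes. This embeds $N$ into $\NS(X_\IC)_\IQ$. The embedding is integral and primitive at $\ell\ne p$, because $L_\ell=\rH^2(X,\IZ_\ell(1))$. It is so at $p$ as well, because $N_p$ is self-dual and lies in the $\IZ_p$-span of $\xi,v_1,v_2$.

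Choose a marking $\rH^2(X_\IC,\IZ)\cong\Lambda$ in our fixed component which carries this embedding to one of those in \ref{good}. The period of $X_\IC$ defines a point $y'\in U'(\IC)$, provided that its image $y\in\shS(N^\perp)(\IC)$ lies in $U$. We view $y$ as a $K$-point.

\textbf{Step 3: The point $y$ extends to $U(\sO_K)$.} Let $T\subset\Lambda_\IQ$ be the orthogonal complement of $N$ and $\xi$. Apply \ref{sub} to $T$ inside $\xi^\perp$ and inside $N^\perp$. It shows that $y$ has a reduction $\bar y\in\shS(N^\perp)(k)$, and that
\[ L_\IQ=\IQ\xi\oplus V_\IQ=(N_\IQ+\IQ\xi)\oplus V_T=N_\IQ\oplus V(\bar y)_\IQ, \]
compatibly with realizations. Let the Galois group act on $\Lambda\otimes\IQ_p$ through $A_T$ on $T\otimes\IQ_p$, and trivially on the complement. Then
\[ \Lambda_p=\IZ_p\xi\oplus(\xi^\perp)_p=N_p\oplus(N^\perp)_p \]
as Galois lattices. By \ref{facts}(c),
\[ W\xi\oplus P_{\cris,\rho(x)}=\ID(\Lambda_p)=(N\otimes W)\oplus(N^\perp)_{\cris,\bar y}. \]
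So every element of $V(\bar y)$ is integral at $p$, and clearly also at every $\ell\ne p$. In other words, $V(\bar y)$ is contained in the complement of $N$ in $L$. Hence it has no short vector. Special endomorphisms specialize, so $\bar y$ is not in the closure of the divisor removed in \ref{good}. Thus $y\in U(\sO_K)$.

\textbf{Step 4: Conclusion.} As $U'\to U$ is finite, $y'$ extends to $U'(\sO_K)$. As $U''\to U'$ is \'etale and surjective and $\sO_K$ is strictly henselian, it lifts to $y''\in U''(\sO_K)$. By the global Torelli theorem, the generic fibers of $\sZ_{y''}$ and $X_{\sO_K}$ are birational over $\IC$, and hence over $K$. By \ref{MM}, $X$ is birational to the special fiber $Z$ of $\sZ_{y''}$. Both varieties have trivial canonical bundle, so they are isomorphic in codimension one and have the same Picard number $b$. Thus $Z$ is supersingular. It is unirational by Thm~\ref{two}, and so is $X$.
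\end{proof}

\subsubsection{Proof of Theorem~\ref{main}.} Combine \ref{charts} and \ref{model}. \qed

\begin{remark}\label{top}
The lattice $L$ of Step 1 exists for every Artin invariant, and its determinant is $(-1)^{b-1}p^{2\sigma}|\det\Lambda|$. The quadratic space $T_0/pT_0$ is non-split \cite[\S3]{Ogus}. So for fixed $\fD$ and $p$, the Witt class of $T_1/pT_1$ is independent of $\sigma$. Therefore $T_1$ can be anisotropic only for the largest $\sigma$ which occurs.
\end{remark}

\section{Examples and Applications}

\subsection{Reductions of a Fixed Variety}

\subsubsection{Proof of Theorem~\ref{nf}.} Spread $X$ out to an arithmetic family. For almost all $p$, the lattice $\NS(X_{\bar\IQ})_p$ is self-dual of rank at least $3$, so it contains a hyperbolic plane. It embeds isometrically into the Tate module of a supersingular reduction. Hence that reduction has submaximal Artin invariant, and Thm~\ref{main} applies. \qed

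\medskip

The same proof works in Picard number $2$ if $\NS(X_{\bar\IQ})$ is isotropic.

\subsection{The Known Deformation Types} SYZ holds for the $\mathrm{K3}^{[n]}$ and generalized Kummer types \cite{Mat3}, for OG6 \cite{MR} and for OG10 \cite{MO}. For $n\ge2$, their second Betti numbers are $23$, $7$, $8$ and $24$. So Thm~\ref{main} is unconditional for them.

\begin{corollary}
Let $\sX\to S$ be an arithmetic family of one of these four types. In sufficiently large characteristic, every supersingular geometric fiber with submaximal Artin invariant is unirational. This includes $\sigma\le10$ for the $\mathrm{K3}^{[n]}$ and OG10 types, and $\sigma\le2$ for the generalized Kummer and OG6 types.
\end{corollary}

\subsection{Cubic Fourfolds} The Fano varieties of lines of smooth cubic fourfolds form an arithmetic family of $\mathrm{K3}^{[2]}$-type over an open subscheme of $\IP^{55}_\IZ$.

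\begin{corollary}
There is an absolute constant $p_0$ with the following property. In characteristic $p>p_0$, the Fano variety of lines of a smooth cubic fourfold is unirational whenever it is supersingular of Artin invariant at most $10$.
\end{corollary}

The only other possible value of the Artin invariant is $11$, and we leave that case open.

\end{document}
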